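\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{conv}}

\begin{document}

\title{Sumsets and first representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Matolcsi--Ruzsa inequality for $|A+kB|$, where $A$
lies in the convex hull of $B$, without constructing a triangulation. The method
also extends the inequality to different summands with nested convex hulls.
\end{abstract}

\maketitle

\section{Introduction}

This note presents a simple proof of a lower bound for sumsets in $\R^d$ due to
Matolcsi and Ruzsa.

Following their terminology, we call a subset of $\R^d$ \emph{proper
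$d$-dimensional} when its affine hull is the whole space. We write $\co B$ for
the convex hull of $B$, and $kB$ for the sum of $k$ copies of $B$.

Freiman \cite[Lemma 1.14]{F} showed that a proper $d$-dimensional set $A$ of $m$
points satisfies $|A+A|\ge m(d+1)-d(d+1)/2$. This is the case $A=B$, $k=1$ of
the result we are going to prove.

\begin{Th}[Matolcsi and Ruzsa {\cite[Theorem 1.5]{MR}}]\label{main}
Let $B\subset\R^d$ be finite and proper $d$-dimensional, and let $A$ be a set of
$m$ points of $\co B$. Then for every integer $k\ge1$
\begin{equation}\label{bound}
|A+kB|\ge m\binom{d+k}{k}-k\binom{d+k}{k+1}.
\end{equation}
\end{Th}

We shall reach the right side of \eqref{bound} in the form
\begin{equation}\label{form}
(m-d-1)\binom{d+k}{k}+\binom{d+k+1}{k+1};
\end{equation}
both expressions are equal to $\bigl(m-\frac{kd}{k+1}\bigr)\binom{d+k}{k}$.

The proof in \cite{MR} has three stages. First, an induction with visible faces
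produces simplices that cover $\co B$, meet in common faces, and are ordered so
that each after the first shares a facet with an earlier one. Next the sumset is
counted exactly for one simplex. Finally the pieces are shown to be disjoint and
the counts are added. B\"or\"oczky, Santos and Serra \cite{BSS}, who determined
the cases of equality, take the same route with a shellable triangulation. We
know of no other proof.

We keep two ideas from \cite{MR}: only $d+1$ elements of $B$ are used with any
given point of $A$, and sums are told apart by fractional parts. The
construction of the simplices and the verification of their properties are
replaced by a few lines of linear algebra (Lemma \ref{first}). No ordering of
simplices is needed, because we shift $A$ by a small generic vector. This device
is borrowed from lattice point counting, where it is applied to a given
triangulation; see Borisov \cite[Proposition 2.1]{Bo} and Beck and Sottile
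\cite{BS}. The complete proof of Theorem \ref{main} occupies Sections \ref{rep}
and \ref{equal}.

Matolcsi and Ruzsa asked \cite[Problem 1.8]{MR} whether their bound survives for
different summands with nested convex hulls. We have not found an answer in the
literature. In Section \ref{different}, which is not needed for Theorem
\ref{main}, we use the same lemma to show that it does.

\begin{Th}\label{nested}
Let $A,B_1,\dots,B_k\subset\R^d$ be finite sets with $|A|=m$, each $B_j$ proper
$d$-dimensional, and $A\subset\co B_1\subset\dots\subset\co B_k$. Then
\[ |A+B_1+\dots+B_k|\ge m\binom{d+k}{k}-k\binom{d+k}{k+1}. \]
\end{Th}

\section{A lexicographic representation}\label{rep}

We begin by singling out one way of writing a point in terms of $B$.

Append to each point of $A$ and $B$ a new coordinate equal to $1$; this does not
change $|A+kB|$. We call the last coordinate of a vector in $\R^{d+1}$ its
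\emph{height}. Now $B=\{b_1,\dots,b_n\}$ spans $\R^{d+1}$. Let $K$ be the cone of
its nonnegative linear combinations. It is closed, has nonempty interior and
contains $A$, and its nonzero points have positive height.

\begin{Def}
A \emph{representation} of $x\in K$ is a vector $\lambda\in[0,\infty)^n$ with
$x=\sum\lambda_ib_i$. It \emph{uses} $b_i$ if $\lambda_i>0$. We denote the
lexicographically first representation of $x$ by $\lambda(x)$, and the set of
elements it uses by $B(x)$.
\end{Def}

The first representation exists. Indeed, $\sum\lambda_i$ is the height of $x$,
so the representations of $x$ form a compact set, on which we may minimize
$\lambda_1$, then $\lambda_2$, and so on.

The next lemma is a version of a standard fact of linear programming; compare
the basis decomposition theorem of Walkup and Wets \cite{WW}. Lexicographically
first representations with integer coefficients were applied to sumsets by
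Nathanson and Ruzsa \cite{NR}.

\begin{Lemma}\label{first}
Let $x,y\in K$.

a) If a representation $\mu$ of $y$ uses only elements of $B(x)$, then
$\mu=\lambda(y)$.

b) The set $B(x)$ is linearly independent.
\end{Lemma}

\begin{proof}
a) Put $\delta=\lambda(y)-\mu$. If $\delta_i<0$, then $\mu_i>0$ and so
$\lambda_i(x)>0$. Hence $\lambda(x)+t\delta$ is a representation of $x$ for small
$t>0$. If $\delta\ne0$, its first nonzero coordinate is negative, so this
representation precedes $\lambda(x)$, which is impossible.

b) In a nontrivial linear relation on $B(x)$, move the negative terms to the
other side. This gives two different representations of one point, both using
only elements of $B(x)$, contrary to a).
\end{proof}

The sets $B(x)$ are in fact the vertex sets of the faces of a triangulation of
$\co B$. This explains the connection with \cite{MR}, but we make no use of it.

\section{The case of equal summands}\label{equal}

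\begin{proof}[Proof of Theorem \ref{main}]
Choose $q\in K$ so that for every $x\in A\cup\{0\}$
\begin{itemize}
\item[(i)] $x+q-b\notin K$ whenever $b\in B$, $b\ne x$;
\item[(ii)] $x+q$ is not a linear combination of $d$ elements of $B$.
\end{itemize}
Every sufficiently short $q$ satisfies (i), since a nonzero vector $x-b$ has
height at most $0$ and so lies outside the closed set $K$. Condition (ii)
excludes only finitely many proper affine subspaces, so such a $q$ exists.

Put $T_x=B(x+q)$. By (ii) and Lemma \ref{first} b), $T_x$ is a basis of
$\R^{d+1}$. In particular $|jT_x|=\binom{d+j}{j}$ for all $j\ge1$. Write
\[ A_1=A\cap T_0,\qquad A_2=A\setminus T_0 . \]

Let $x\in A_2\cup\{0\}$. We claim that all coordinates of $\lambda(x+q)$ are less
than $1$. If the $i$th is not, then decreasing it by $1$ gives a representation
of $x+q-b_i$ that uses only elements of $T_x$. By (i) we have $x=b_i$, so by
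Lemma \ref{first} a) this representation is $\lambda(q)$. Thus $T_0\subset T_x$,
and the two bases coincide. But then $x=b_i\in T_0$, contrary to the choice of
$x$.

Now let $y\in x+jT_x$ for some $j\ge1$. Adding nonnegative integers to the
positive coordinates of $\lambda(x+q)$ we get a representation of $y+q$, which is
$\lambda(y+q)$ by Lemma \ref{first} a). So, with braces denoting fractional
parts, the claim gives
\[ x+q=\sum_{i=1}^n\{\lambda_i(y+q)\}\,b_i , \]
that is, $y$ determines $x$. Consequently the sets $a+kT_a$ $(a\in A_2)$ and the
set $A_1+kT_0\subset 0+(k+1)T_0$ are pairwise disjoint subsets of $A+kB$, and
\[ |A+kB|\ge|A_2|\binom{d+k}{k}+|A_1+kT_0| . \]

Finally, $(k+1)T_0$ is covered by $A_1+kT_0$ and $d+1-|A_1|$ further translates
of $kT_0$, whence
\[ |A_1+kT_0|\ge\binom{d+k+1}{k+1}-(d+1-|A_1|)\binom{d+k}{k}. \]
As $|A_1|+|A_2|=m$, the last two inequalities give the bound \eqref{form}.
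\end{proof}

\section{The case of different summands}\label{different}

For Theorem \ref{nested} we add one summand at a time, and look at integer parts
instead of fractional parts. The weights below come from the familiar double
counting proof of the local LYM inequality, in its form for multisets.

\begin{Lemma}\label{step}
Let $B\subset\R^d$ be finite and proper $d$-dimensional, let $k\ge1$ be an
integer, and let $X$ be a finite subset of $k(\co B)$. Then
\[ |X+B|-\binom{d+k+1}{k+1}\ge\frac{d+k}{k}\left(|X|-\binom{d+k}{k}\right). \]
\end{Lemma}

\begin{proof}
Place $B$ at height $1$ and $X$ at height $k$ in $\R^{d+1}$, so that
$X\subset K$. As in Section \ref{equal}, choose $q\in K$ of height less than $1$
such that (ii) holds for all $x\in X\cup\{0\}$, and
\begin{equation}\label{short}
x+q-s\notin K\quad\text{whenever } x\in X,\ s\in kB,\ s\ne x .
\end{equation}
Again the sets $T_x=B(x+q)$, $x\in X\cup\{0\}$, are bases. For $y\in K$ put
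\[ u_i(y)=\lfloor\lambda_i(y+q)\rfloor,\qquad u(y)=\sum_{i=1}^n u_i(y). \]

Let $x\in X$. The height of $x+q$ is less than $k+1$, so $u(x)\le k$. Suppose
that $u(x)=k$. Then $s=\sum u_i(x)b_i$ lies in $kT_x$, and the fractional parts
of $\lambda(x+q)$ form a representation of $x+q-s$. By \eqref{short} we have
$x=s$, and by Lemma \ref{first} a) this representation is $\lambda(q)$. Hence
$T_0=T_x$ and $x\in kT_0$. We conclude that $u(x)\le k-1$ for all but at most
$N=\binom{d+k}{k}$ points of $X$.

Consider the pairs $(x,b_i)$ with $x\in X$, $b_i\in T_x$. If $y=x+b_i$, then by
Lemma \ref{first} a) we obtain $\lambda(y+q)$ from $\lambda(x+q)$ by adding $1$
to the $i$th coordinate. Give this pair the weight
\[ \frac{u_i(x)+1}{u(x)+1}=\frac{u_i(y)}{u(y)} . \]
The right side shows that the pairs with a given sum $y$ have total weight at
most $1$. The left side shows that the $d+1$ pairs with a given $x$ have total
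weight $1+d/(u(x)+1)$. Therefore
\[ |X+B|\ge\sum_{x\in X}\left(1+\frac{d}{u(x)+1}\right)
\ge\left(1+\frac dk\right)|X|-\left(\frac dk-\frac d{k+1}\right)N . \]
This is the assertion, because $\bigl(1+\frac d{k+1}\bigr)N=\binom{d+k+1}{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
For $0\le j\le k$ put
\[ X_j=A+B_1+\dots+B_j,\qquad D_j=|X_j|-\binom{d+j+1}{j+1}, \]
so that $D_0=m-d-1$. For $j\ge1$ each of the $j$ summands of $X_{j-1}$ lies in
$\co B_j$, hence Lemma \ref{step} yields $D_j\ge\frac{d+j}{j}D_{j-1}$. By
induction $D_k\ge\binom{d+k}{k}(m-d-1)$, which says that $|X_k|$ is at least
\eqref{form}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS} M. Beck and F. Sottile, \emph{Irrational proofs for three theorems
of Stanley}, European J. Combin. \textbf{28} (2007), 403--409.

\bibitem{Bo} L. A. Borisov, \emph{String cohomology of a toroidal singularity},
J. Algebraic Geom. \textbf{9} (2000), 289--300; arXiv:math/9802052.

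\bibitem{BSS} K. J. B\"or\"oczky, F. Santos and O. Serra, \emph{On sumsets and
convex hull}, Discrete Comput. Geom. \textbf{52} (2014), 705--729.

\bibitem{F} G. A. Freiman, \emph{Foundations of a structural theory of set
addition}, Translations of Mathematical Monographs 37, Amer. Math. Soc., 1973.

\bibitem{MR} M. Matolcsi and I. Z. Ruzsa, \emph{Sumsets and the convex hull}, in:
Additive Number Theory, Springer, 2010, 221--227. Statements are numbered as in
arXiv:0810.1485.

\bibitem{NR} M. B. Nathanson and I. Z. Ruzsa, \emph{Polynomial growth of sumsets
in abelian semigroups}, J. Th\'eor. Nombres Bordeaux \textbf{14} (2002),
553--560.

\bibitem{WW} D. W. Walkup and R. J.-B. Wets, \emph{Lifting projections of convex
polyhedra}, Pacific J. Math. \textbf{28} (1969), 465--475.

\end{thebibliography}

\end{document}
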